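\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{condition}[proposition]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ent}{Ent}

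\begin{document}
\title{Quenched Large Deviations for Multiscale Diffusions in Random Environments at Every Separation of Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study slow-fast diffusions with noise of strength $\eps$ in a $k$-dimensional random medium that oscillates on a scale $\delta\ll\eps$. For media that are finite range functions of independent variables, we prove a quenched large deviations principle for the slow motion, however slowly $\eps/\delta$ diverges. The action functional depends on $\theta=\lim(\eps/\delta)^k/\log(1/\eps)\in[0,\infty]$. For $\theta=\infty$ it is the homogenized quadratic functional. For finite $\theta$, the Hamiltonian is the larger of the homogenized one and the best principal eigenvalue of an atypical piece of medium with relative entropy at most $k/\theta$. We show that our structural hypothesis on the singular drift is necessary for such a result. We also show that stationarity and ergodicity alone do not imply a large deviations principle for any prescribed scaling.
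\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and two small parameters $\eps,\delta>0$. This paper is about the system
\begin{equation}\label{Eq:Main}
\begin{split}
dX^\eps_t&=\Big[\frac{\eps}{\delta}b(Y^\eps_t,\gamma)+c(X^\eps_t,Y^\eps_t,\gamma)\Big]dt+\sqrt\eps\,\sigma(X^\eps_t,Y^\eps_t,\gamma)dW_t,\\
dY^\eps_t&=\frac1\delta\Big[\frac{\eps}{\delta}f(Y^\eps_t,\gamma)+g(X^\eps_t,Y^\eps_t,\gamma)\Big]dt+\frac{\sqrt\eps}{\delta}\big[\tau_1(Y^\eps_t,\gamma)dW_t+\tau_2(Y^\eps_t,\gamma)dB_t\big],
\end{split}
\end{equation}
started from $(x_0,y_0)\in\R^m\times\R^k$. The Wiener processes $W$ and $B$ are independent. The coefficients are stationary random fields in the fast variable, and $\gamma$ is the realization of the medium. We look for the large deviations principle (LDP) of $X^\eps$ in $\mathcal C([0,T];\R^m)$, at speed $1/\eps$ and for almost every $\gamma$, in the regime
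\[
\ell:=\eps/\delta\to\infty .
\]

For periodic coefficients the answer is known \cite{Baldi,FS,DS,S13}: one homogenizes first and then applies the Freidlin--Wentzell theory. In random media, the case $\delta=\eps$ is related to the homogenization of viscous Hamilton--Jacobi equations \cite{KRV,LS,AT}. A scalar diffusion with polynomially separated scales is treated in \cite{CL}. Our starting point is the paper of Spiliopoulos \cite{S15}. Its main result, Theorem 3.5, states that the homogenized quadratic action functional governs \eqref{Eq:Main} in stationary ergodic media whenever $\ell\to\infty$.

That statement does not hold in this generality, for the following reason. Keeping $Y^\eps$ in a region of diameter $\ell$ for a unit of time has probability $e^{-C/\eps}$, which is visible at our speed. Moving $Y^\eps$ over a distance $o(1/\delta)$ costs nothing at this speed. The fast motion can therefore choose among about $\eps^{-k}$ regions of diameter $\ell$. A given atypical behavior of the medium occurs in one region with probability about $e^{-J\ell^k}$. It is thus available when $J\ell^k<k\log(1/\eps)$. (In the appendix of \cite{S15}, the Girsanov density is estimated on a bounded interval of fast time, while the averages extend over unbounded intervals. This is where the effect is lost.)

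We determine the quenched LDP in the whole regime $\ell\to\infty$, for media that are finite range functions of independent variables (Theorem \ref{T:Main}). The Hamiltonian is
\[
H_\theta(x,p)=\max\big\{H_\infty(x,p),\ \Lambda(x,p;k/\theta)\big\},\qquad \theta=\lim\frac{\ell^k}{\log(1/\eps)} .
\]
Here $H_\infty$ is the Hamiltonian of \cite{S15}, and $\Lambda(x,p;J)$ is the largest principal eigenvalue of a locally homogenized medium with relative entropy at most $J$. All coefficients may be random, the motions are coupled through $c,\sigma,g$ and the common noise, and no reversibility is assumed. The functionals for different $\theta$ are in general different (Example \ref{Ex:Scenery}). Two further theorems concern the hypotheses. Our condition on $b$ is necessary when $\theta<\infty$ (Theorem \ref{T:Flux}). For every scaling there is a stationary ergodic medium in which no LDP holds at all (Theorem \ref{T:Ergodic}).

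The closest earlier result is due to Asselah and Castell \cite{AC}. They prove a quenched LDP for the time average of an i.i.d.\ scenery along a Brownian path at the critical logarithmic scale. Their rate function comes from an entropy constrained Schr\"odinger eigenvalue, and our formula extends theirs. The mechanism goes back to work on Brownian motion in random potentials \cite{Sz,MW}. Morfe and Wagner \cite{MoW} found an analogous logarithmic transition for a one-dimensional Allen--Cahn energy, as well as an almost periodic counterexample in the spirit of Theorem \ref{T:Ergodic}(ii).

Three features of \eqref{Eq:Main} require other arguments. First, the principal part of the generator is random, so we need large deviations of the medium in the topology of H-convergence. Here we borrow from the local description of H-limits \cite{Ra} and from coarse-graining \cite{AKM}. Second, the tilted generator is not self-adjoint. The spectral localization of \cite{GK} used in \cite{AC} does not apply, and we replace it by a loop erasure argument. Third, $H_\theta$ need not be differentiable in $p$. We prove the lower bound by an adapted change of measure and entropy estimates, in the spirit of \cite{DE}.

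Section \ref{S:Assumptions} contains the assumptions and the known results that we use, and Section \ref{S:Results} the statements. The medium is analyzed in Section \ref{S:Medium}, and the system with frozen slow variable in Section \ref{S:Frozen}. Section \ref{S:LDP} completes the proof of Theorem \ref{T:Main}, and Section \ref{S:Complements} proves the other two theorems. A continuity lemma is proved in the appendix.

\section{Assumptions, notation and known results}\label{S:Assumptions}

We write $Q=(0,1)^k$, $Q_R=(-R,R)^k$, $Q^i=i+[0,1)^k$ and $\tau=(\tau_1,\tau_2)$. The average of $F$ over $D$ is $(F)_D$. Boxes and cubes have sides parallel to the axes. The constant $C$ may change from line to line.

\subsection{The medium}
Let $(U_y)$ be an ergodic measure preserving action of $\R^k$ or of $\Z^k$ on a probability space $(\Gamma,\mathcal G,\nu)$. A field is stationary if $F(y'+y,\gamma)=F(y',U_y\gamma)$ for all $y$ in the group. Its mean is $\langle F\rangle_\nu=\mathrm E^\nu(F)_Q$. A uniform random shift, which only changes $y_0$, turns a $\Z^k$-action into an $\R^k$-action. The coefficients are stationary for each $x$, and we omit $\gamma$ from the notation. The following conditions are understood $\nu$-a.s., with deterministic constants.

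\begin{condition}\label{C:Reg}
The coefficients of \eqref{Eq:Main} are bounded and Lipschitz in $(x,y)$. The matrices $\sigma\sigma^T$ and $\tau\tau^T$ are uniformly positive definite.
\end{condition}

\begin{condition}\label{C:Div}
\begin{enumerate}
\item[(i)] There are bounded Lipschitz stationary fields $\m$, scalar with $\inf\m>0$, and $A$, matrix valued and not necessarily symmetric, such that
\[
f\cdot\nabla+\tfrac12\operatorname{tr}[\tau\tau^T\nabla^2]=\m^{-1}\dv(A\nabla\,\cdot\,).
\]
\item[(ii)] There is a bounded stationary $k\times m$ matrix field $h$ such that $\m\, b\cdot p=\dv(hp)$ in distributions, for all $p\in\R^m$.
\end{enumerate}
\end{condition}

\begin{condition}\label{C:Range}
$\Gamma=E^{\Z^k}$ with $E$ Polish, $(U_j\gamma)_i=\gamma_{i+j}$, and $\nu$ is a product measure. There is $r_0$ such that the values at $y$ of all the fields above depend only on $\{\gamma_j:|j-y|_\infty\le r_0\}$.
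\end{condition}

Condition \ref{C:Div}(i) is the generalized divergence form used in \cite{S15}, with a skew-symmetric stream matrix. Part (ii) holds when $b=0$. It also holds, with $h=A$, when $b=f$, as for a particle in a rough potential.

We denote relative entropy by $\Ent$, and we shall use the elementary inequality
\begin{equation}\label{Eq:Ent}
\QQ(G)\log\frac1{\PP(G)}\le \Ent(\QQ|\PP)+\log2 .
\end{equation}
Under Condition \ref{C:Range}, a shift invariant law $\mu$ on $\Gamma$ has specific relative entropy
\[
\hh(\mu)=\lim_{\Box\uparrow\Z^k}|\Box|^{-1}\Ent(\mu_\Box|\nu_\Box)=\sup_\Box|\Box|^{-1}\Ent(\mu_\Box|\nu_\Box),
\]
where $\mu_\Box$ is the marginal on the lattice box $\Box$; see \cite[Chapter 6]{RS}. If $\hh(\mu)<\infty$, then Conditions \ref{C:Reg} and \ref{C:Div} also hold $\mu$-a.s., because they are local.

Given a law $\kappa$ on the sites of a block $\Box$ of side $N$, let $\mu'$ be the product of its translates by $N\Z^k$. Let $\mu$ be the average of the $N^k$ shifts of $\mu'$. We call $\mu$ the \emph{tiling} by $\kappa$. It is ergodic, and $\hh(\mu)\le N^{-k}\Ent(\kappa|\nu_\Box)$ by convexity.

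\subsection{H-convergence}
A \emph{tensor} $\ba=(A,\alpha,\beta,V,\m)$ consists of a $k\times k$ matrix, two vectors and two scalars. We identify it with the linear map
\[
\ba(\zeta,w)=(A\zeta+\alpha w,\ \beta\cdot\zeta+Vw,\ \m w),\qquad(\zeta,w)\in\R^k\times\R .
\]
For a field of tensors and $\kappa>0$ we set
\[
\cL^\ba u=\m^{-1}\big[\dv(A\nabla u+\alpha u)+\beta\cdot\nabla u+Vu\big],\qquad \ba^{(\kappa)}=(\kappa^2A,\kappa\alpha,\kappa\beta,V,\m).
\]
Let $\M(D)$ be the set of measurable tensor fields on $D$ such that $1/K'\le\m\le K'$ and such that
\[
\mathbf B=\begin{pmatrix}A&\alpha\\ \beta^T&V+K\m\end{pmatrix}
\]
and $\mathbf B^{-1}$ are at least $1/K'$ as quadratic forms. Put $\M=\M(\R^k)$. The constants $K,K'$ are taken so large that all fields under consideration belong to $\M$.

Regard $\mathbf B$ as a field on $D\times\R$ that does not depend on the last variable $z'$. Then $\m^{-1}\dv(\mathbf B\nabla(ue^{z'}))=e^{z'}(\cL^\ba+K)u$, so the theory of operators without lower order terms applies. We write $\ba_j\to\ba$ if $\mathbf B_j$ H-converges to $\mathbf B$ on bounded sets and $\m_j\to\m$ weakly-$*$. The following facts are classical; see \cite[Chapters 6 and 10]{Ta} and \cite[Chapters 5 and 7]{JKO}.

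\begin{itemize}
\item[(H1)] $\M(D)$ is compact and metrizable. The limit on an open subset depends only on the restrictions to that subset. Convergence in $L^1_{loc}$ implies convergence in $\M(D)$. Two sequences whose difference tends to zero uniformly have the same limits.
\item[(H2)] Let $\ba_j\to\ba$, $u_j\rightharpoonup u$ in $H^1_{loc}$ and $w_j\to w$ in $L^2_{loc}$. If $\dv(A_j\nabla u_j+\alpha_jw_j)$ is bounded in $L^2_{loc}$, then $\ba_j(\nabla u_j,w_j)\rightharpoonup\ba(\nabla u,w)$ in $L^2_{loc}$.
\item[(H3)] If $\ba$ is stationary and ergodic under $\mu$, then $\ba(n\,\cdot)\to\bar\ba^\mu$ $\mu$-a.s. The constant tensor $\bar\ba^\mu$ is given by
\begin{equation}\label{Eq:Hom}
\bar\ba^\mu(\zeta,w)=\langle\ba(\zeta+\nabla\chi,w)\rangle_\mu ,
\end{equation}
where $\nabla\chi$ is the unique stationary, mean zero, square integrable gradient field with $\dv(A(\zeta+\nabla\chi)+\alpha w)=0$. Moreover $\langle|\nabla\chi|^2\rangle_\mu\le C\langle|A\zeta+\alpha w|^2\rangle_\mu$.
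\end{itemize}
Fix a metric $\dd$ on $\M(Q)$. For $R\in\mathbb N\cup\{\infty\}$ put
\[
\dd_R(\ba,\bb)=\sup\{\dd(\ba(i+\cdot),\bb(i+\cdot)):i\in\Z^k,\ i+Q\subset Q_R\}.
\]
By (H1), $\ba_j\to\ba$ in $\M$ if and only if $\dd_R(\ba_j,\ba)\to0$ for every finite $R$.

\subsection{Heat kernels and principal eigenvalues}
Let $P^\ba_s$ be the semigroup of $\cL^\ba$, and $P_s^{\ba,D}$ its Dirichlet version on $D$. Uniformly in $\ba\in\M$, weak solutions are locally H\"older continuous, positive solutions satisfy the Harnack inequality, and
\begin{equation}\label{Eq:Gauss}
C^{-1}s^{-k/2}e^{-Cs-C|z-z'|^2/s}\le P^\ba_s(z,z')\le Cs^{-k/2}e^{Cs-|z-z'|^2/(Cs)};
\end{equation}
see \cite{Ar,Os,PE} and \cite[Chapter 8]{GT}. By the maximum principle, \eqref{Eq:Gauss} gives
\begin{equation}\label{Eq:Exit}
P^\ba_s1(z)-P^{\ba,D}_s1(z)\le C\exp\big\{Cs-\operatorname{dist}(z,D^c)^2/(Cs)\big\}.
\end{equation}

On a cube $D$, the operator $\cL^\ba$ has exactly one Dirichlet eigenvalue $\lambda(\ba,D)$ with a nonnegative eigenfunction. This eigenfunction is bounded and positive. The eigenvalue increases with $D$, and it lies in $[-C,C]$ if $D$ has side at least $1$. We set
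\[
\lambda(\ba)=\lambda(\ba,\R^k)=\lim_{R\to\infty}\lambda(\ba,Q_R).
\]
A limit of normalized eigenfunctions is a positive solution of $\cL^\ba u=\lambda(\ba)u$ in $\R^k$. If $u>0$ solves $\cL^\ba u=\lambda u$ in a set containing $D$, then $P^{\ba,D}_su\le e^{\lambda s}u$.

\begin{lemma}\label{L:Cont}
\begin{enumerate}
\item[(i)] Let $\ba_j\to\ba$ in $\M$. Then $\lambda(\ba_j,Q_R)\to\lambda(\ba,Q_R)$ for finite $R$. If $u_j\to u$ locally uniformly, with $u_j$ continuous and $|u_j(z)|\le Ce^{C|z|}$, then $P^{\ba_j}_su_j\to P^\ba_su$ locally uniformly for each $s>0$.
\item[(ii)] The map $\ba\mapsto\lambda(\ba)$ is uniformly continuous on $\M$ with respect to $\dd_\infty$, and hence with respect to the uniform norm.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{S:App}.

\section{Main results}\label{S:Results}

For $x,p\in\R^m$ define the stationary tensor field
\begin{equation}\label{Eq:Tensor}
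\ba_{x,p}=\Big(A,\ hp,\ \m(g+\tau_1\sigma^Tp)-hp,\ \m\big(p\cdot c+\tfrac12|\sigma^Tp|^2\big),\ \m\Big),
\end{equation}
where $c,\sigma,g$ are evaluated at $x$. After rescaling, it describes the generator of the fast motion, tilted by $e^{p\cdot X/\eps}$, when the slow variable is frozen at $x$; see \eqref{Eq:FK}.

Let $\nabla\chi_p=\xi^Tp$ be the corrector in (H3) for $\mu=\nu$ and $(\zeta,w)=(0,1)$. Write $\mathrm E^\pi F=\langle\m F\rangle_\nu/\langle\m\rangle_\nu$. The homogenized coefficients of \cite{S15} are
\[
r(x)=\mathrm E^\pi[c+\xi g],\qquad q(x)=\mathrm E^\pi\big[(\sigma+\xi\tau_1)(\sigma+\xi\tau_1)^T+(\xi\tau_2)(\xi\tau_2)^T\big].
\]
The corrector equation gives $-\langle hp\cdot\nabla\chi_p\rangle_\nu=\frac12\langle\m|\tau^T\nabla\chi_p|^2\rangle_\nu$. By \eqref{Eq:Hom}, the entries $\bar V,\bar\m$ of $\bar\ba^\nu_{x,p}$ therefore satisfy
\begin{equation}\label{Eq:Hinf}
H_\infty(x,p):=r(x)\cdot p+\tfrac12p\cdot q(x)p=\bar V/\bar\m .
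\end{equation}

\begin{definition}
A \emph{pocket} $\Pi$ is a finite family of disjoint bounded boxes $D_i\subset\R^k$, each carrying an ergodic law $\mu_i$ on $\Gamma$ with $\hh(\mu_i)<\infty$. Its \emph{cost} is $J(\Pi)=\sum_i|D_i|\,\hh(\mu_i)$. Its tensor field $\ba^\Pi_{x,p}$ equals $\bar\ba^{\mu_i}_{x,p}$ on $D_i$ and $\bar\ba^\nu_{x,p}$ elsewhere. For $J\in(0,\infty]$ and $\theta\in[0,\infty)$ we set
\[
\Lambda(x,p;J)=\sup_{J(\Pi)\le J}\lambda(\ba^\Pi_{x,p}),\qquad H_\theta(x,p)=\max\{H_\infty(x,p),\Lambda(x,p;k/\theta)\}.
\]
\end{definition}

For $\theta\in[0,\infty]$ let $L_\theta(x,v)=\sup_p[p\cdot v-H_\theta(x,p)]$, and let
\[
S_\theta(\phi)=\int_0^TL_\theta(\phi_t,\dot\phi_t)\,dt
\]
if $\phi$ is absolutely continuous with $\phi_0=x_0$, and $S_\theta(\phi)=\infty$ otherwise. Thus $S_\infty$ is the functional of \cite{S15}, with $L_\infty(x,v)=\frac12(v-r(x))^Tq^{-1}(x)(v-r(x))$.

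\begin{theorem}\label{T:Main}
Assume Conditions \ref{C:Reg}, \ref{C:Div} and \ref{C:Range}. For $\nu$-almost every $\gamma$ the following holds. For every initial point and every family or sequence of parameters such that
\begin{equation}\label{Eq:Regime}
\eps\to0,\qquad\ell=\frac\eps\delta\to\infty,\qquad\frac{\ell^k}{\log(1/\eps)}\to\theta\in[0,\infty],
\end{equation}
the process $X^\eps$ satisfies the LDP in $\mathcal C([0,T];\R^m)$ with speed $1/\eps$ and action functional $S_\theta$. The level sets of $S_\theta$ are compact.
\end{theorem}

Every sequence with $\eps\to0$ and $\ell\to\infty$ has a subsequence satisfying \eqref{Eq:Regime}. The theorem therefore lists all possible limits in this regime. The next example shows that no two values of $\theta$ can be merged.

\begin{example}\label{Ex:Scenery}
Take $m=1$, $b=f=g=0$, $\sigma=1$, $\tau_1=0$, $\tau_2=\mathrm{Id}$ and $c(y)=\sum_j\gamma_j\psi(y-j)$. Here the $\gamma_j$ are fair signs, and the functions $\psi(\cdot-j)\ge0$ form a smooth, compactly supported partition of unity. The least value of $\hh(\mu)$ given $\mathrm E^\mu\gamma_0=u$ is $I(u)=\frac{1+u}2\log(1+u)+\frac{1-u}2\log(1-u)$. Hence $H_\theta(p)=\frac12p^2+\Phi_\theta(p)$, where $\Phi_\infty=0$ and, for $\theta<\infty$,
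\[
\Phi_\theta(p)=\sup\Big\{\int\big(p\,u\varphi^2-\tfrac12|\nabla\varphi|^2\big):\ \|\varphi\|_2=1,\ |u|\le1,\ \int I(u)\le k/\theta\Big\},
\]
with $u$ a step function. For $\theta=1$ this is the variational problem of \cite{AC}. We have $\Phi_0(p)=|p|$, so
\[
L_0(v)=\tfrac12(|v|-1)_+^2,\qquad\text{whereas}\qquad L_\infty(v)=\tfrac12v^2 .
\]
For $0<\theta<\infty$ and $p>0$, dilation gives $\Phi_\theta(p)=p\,\Psi(\theta^{-2/k}p)$, where $\Psi(s)=\Phi_1(s)/s$. Taking $u=1$ on a small cube shows that $\Psi(s)\to1$ as $s\to\infty$. Since $I(u)\ge|u|^{k+2}/2$, the H\"older and Gagliardo--Nirenberg inequalities give $\int u\varphi^2\le C\|\nabla\varphi\|_2^{k/(k+2)}$. Hence $\Psi(s)\to0$ as $s\to0$. So $\Psi$ is invariant under no nontrivial dilation, and the functionals $S_\theta$, $\theta\in[0,\infty]$, are pairwise different.
\end{example}

Condition \ref{C:Div}(ii) cannot be removed from Theorem \ref{T:Main}.

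\begin{theorem}\label{T:Flux}
Assume Conditions \ref{C:Reg}, \ref{C:Div}(i) and \ref{C:Range}. Suppose that no field $h$ of finite range satisfies Condition \ref{C:Div}(ii). If $\ell\to\infty$ and $\liminf\ell/(\log(1/\eps))^{2/k}<\infty$, then for almost every $\gamma$ the process $X^\eps$ satisfies no LDP at speed $1/\eps$ with compact level sets.
\end{theorem}

The hypothesis on $\ell$ holds whenever $\theta<\infty$. We do not determine what happens for such drifts when $\ell\gg(\log(1/\eps))^{2/k}$.

Without Condition \ref{C:Range}, the result of \cite{S15} survives if $\delta$ is small enough for the medium at hand, but no scaling works for all media.

\begin{theorem}\label{T:Ergodic}
\begin{enumerate}
\item[(i)] Assume Conditions \ref{C:Reg} and \ref{C:Div}. There is a deterministic function $\ell_0(\eps)$ such that, almost surely, $X^\eps$ satisfies the LDP with functional $S_\infty$ whenever $\eps/\delta\ge\ell_0(\eps)$.
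\item[(ii)] Let $k\ge1$, and let $\delta(\eps)$ be any function with $\eps/\delta(\eps)\to\infty$. There is a stationary ergodic medium, with $C^1$ coefficients satisfying Conditions \ref{C:Reg} and \ref{C:Div}, in which $X^\eps$ almost surely satisfies no LDP at speed $1/\eps$.
\end{enumerate}
\end{theorem}

\section{Large deviations of the rescaled medium}\label{S:Medium}

In this section and the next, the pair $(x,p)$ is fixed and dropped from the notation. We write $\ba=\ba_{x,p}$, $\bar\ba=\bar\ba^\nu$ and $\ba^n(z)=\ba(nz)$ for $n\in\mathbb N$.

\subsection{A coarse-graining estimate}
For a tensor field $\bb=(A,\alpha,\beta,V,\m)$, a constant tensor $\bc$ and a cube $D$, let
\[
\cE(\bb,\bc;D)=\sup\big|\big((\bb-\bc)(\nabla u,w)\big)_D\big| .
\]
The supremum is over $u\in H^1(D)$ and $w\in\R$ such that $\dv(A\nabla u+\alpha w)=0$ in $D$ and $(|\nabla u|^2+w^2)_D\le1$. Note that $\cE(\ba^n,\bc;D)=\cE(\ba,\bc;nD)$. For a block $\Box=j+[0,N)^k$, put $\Box^\circ=j+(r_0,N-1-r_0)^k$. Then $\cE(\ba,\bc;\Box^\circ)$ depends only on the sites in $\Box$.

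\begin{lemma}\label{L:Defect}
\begin{enumerate}
\item[(i)] If $\bb_j\to\bb$ and the cubes $D_j$ converge to $D$, then
\[
\limsup_j\cE(\bb_j,\bc;D_j)\le\cE(\bb,\bc;D)\le(|\bb-\bc|^2)_D^{1/2}.
\]
\item[(ii)] Let $\mu$ be ergodic with finite entropy. Suppose it is the average of the $N^k$ shifts of an $N\Z^k$-invariant law $\mu'$. Let $\Box$ be a block of side $N>2r_0+1$. Then, for $\bc$ in a bounded set,
\[
|\bar\ba^\mu-\bc|^2\le C\big(\mathrm E^{\mu'}\cE(\ba,\bc;\Box^\circ)^2+1/N\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take almost optimal pairs $(u_j,w_j)$. Along a subsequence, $(\nabla u_j,w_j)1_{D_j}$ converges weakly in $L^2$ to $(\nabla u,w)1_D$. By (H2), $(\bb_j-\bc)(\nabla u_j,w_j)1_{D_j}$ converges weakly to $(\bb-\bc)(\nabla u,w)1_D$, and $(u,w)$ is admissible for $\bb$. This proves the first inequality. The second is the Cauchy--Schwarz inequality.

(ii) Let $|(\zeta,w)|=1$, and let $e=(\zeta+\nabla\chi,w)$ be as in (H3). Every stationary field satisfies $\langle F\rangle_\mu=\mathrm E^{\mu'}(F)_\Box$. Hence
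\[
(\bar\ba^\mu-\bc)(\zeta,w)=\mathrm E^{\mu'}\big((\ba-\bc)e\big)_\Box,\qquad \mathrm E^{\mu'}(|e|^2)_\Box\le C .
\]
Split $\Box$ into $\Box^\circ$ and a boundary layer of relative volume at most $C/N$. This gives
\[
\big|((\ba-\bc)e)_\Box\big|\le\big(\cE(\ba,\bc;\Box^\circ)+CN^{-1/2}\big)(|e|^2)_\Box^{1/2}.
\]
The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Probabilities of atypical regions}

\begin{proposition}\label{P:Medium}
Let $R\in\mathbb N$ and $\eta>0$.
\begin{enumerate}
\item[(i)] Let $J\in(0,\infty]$. There is $C$ such that, for all large $n$,
\[
\nu\big(\dd_R(\ba^n,\ba^\Pi)\ge\eta\text{ for every pocket with }J(\Pi)\le J\big)\le Ce^{-Jn^k}.
\]
For $J=\infty$ the right side is zero.
\item[(ii)] For every pocket, $\liminf_n n^{-k}\log\nu(\dd_R(\ba^n,\ba^\Pi)<\eta)\ge-J(\Pi)$.
\item[(iii)] There is $c_0>0$ such that $\nu(\dd_R(\ba^n,\bar\ba)\ge\eta)\le e^{-c_0n^k}$ for all large $n$.
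\end{enumerate}
\end{proposition}

\begin{proof}
(i) The fields in $\M(Q_R)$ at distance at least $\eta$ from all pockets of cost at most $J$ form a compact set. It suffices to show that each such field $\bb$ has a neighborhood $\mathcal U$ with $\nu(\ba^n\in\mathcal U)\le e^{-Jn^k}$ for all large $n$. Suppose not. Then there are $n_j\to\infty$ and balls $\mathcal U_j$ shrinking to $\bb$ such that $\nu(\ba^{n_j}\in\mathcal U_j)>e^{-Jn_j^k}$.

Cut $Q_R$ into cubes $D$ of side $1/N$. Let $\bc_D=(\bb)_D$ and $e_D^2=(|\bb-\bc_D|^2)_D$. Then $\sum_D|D|e_D^2\to0$ as $N\to\infty$. To $D=(i+Q)/N$ attach the block $\Box_D=\lfloor n_j/N\rfloor Q^i$ and the event
\[
G_D=\{\cE(\ba,\bc_D;\Box_D^\circ)\le e_D+1/N\}.
\]
The blocks are disjoint, so these events are independent. Since $\Box_D^\circ/n_j\to D$, Lemma \ref{L:Defect}(i) shows that $\{\ba^{n_j}\in\mathcal U_j\}\subset\bigcap_DG_D$ for large $j$. Hence $\prod_D\nu(G_D)>e^{-Jn_j^k}$.

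Let $\mu_D$ be the tiling by $\nu_{\Box_D}(\,\cdot\,|G_D)$. Let $\Pi$ be the pocket that puts $\mu_D$ on $\Box_D/n_j$. Then
\[
J(\Pi)\le n_j^{-k}\sum_D\log\frac1{\nu(G_D)}<J .
\]
By Lemma \ref{L:Defect}(ii),
\[
\limsup_j\|\ba^\Pi-\bb\|^2_{L^2(Q_R)}\le C\sum_D|D|(e_D+1/N)^2 .
\]
Taking $N$ and then $j$ large, (H1) gives $\dd_R(\ba^\Pi,\bb)<\eta$. This is a contradiction.

(ii) Take independent samples $\gamma^i$ of $\mu_i$ and $\gamma^0$ of $\nu$. Let $\nu_n$ be the law of the configuration that equals $\gamma^i$ on the sites of $nD_i$ and $\gamma^0$ elsewhere. Then $\Ent(\nu_n|\nu)\le n^k(J(\Pi)+o(1))$. By (H3) and the locality in (H1), the corresponding field $\ba^n$ converges a.s.\ to $\ba^\Pi$. Now apply \eqref{Eq:Ent}.

(iii) By (H3) and Lemma \ref{L:Defect}(i), $\mathrm E^\nu\cE(\ba,\bar\ba;\Box^\circ)^2\to0$ as $\Box=[0,N)^k$ grows. For fixed $N$, Pinsker's inequality shows that $\mu_\Box\to\nu_\Box$ in total variation as $\hh(\mu)\to0$. Lemma \ref{L:Defect}(ii) with $\mu'=\mu$ then shows that $\bar\ba^\mu\to\bar\ba$ as $\hh(\mu)\to0$. Consequently $\ba^\Pi\to\bar\ba$ in $L^1(Q_R)$ as $J(\Pi)\to0$. So there is $J>0$ such that all pockets of cost at most $J$ lie within $\eta/2$ of $\bar\ba$. Apply (i) with $\eta/2$.
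\end{proof}

\subsection{Almost sure description of the medium}
For $i\in\Z^k$ let $\ba^n_i=\ba^n(i+\cdot)$, which has the law of $\ba^n$. Given $(R,\eta)$, call the site $i$ \emph{bad} if $\dd_R(\ba^n_i,\bar\ba)\ge\eta$, and \emph{good} otherwise. Fix a countable family $\mathcal P$ of pockets such that, for every rational $J>0$, the supremum defining $\Lambda(J)$ can be restricted to $\mathcal P$.

\begin{proposition}\label{P:AS}
Almost surely, the following hold for every $R\in\mathbb N$ and $\eta>0$.
\begin{itemize}
\item[(A)] There is $C_1$ such that, for all large $n$, every sequence of distinct sites $i_0,\dots,i_N$, $N\ge0$, contains at most
\[
C_1n^{-k}\Big(\log(n+|i_0|)+\sum_{r=1}^N|i_r-i_{r-1}|_1\Big)
\]
bad sites.
\item[(B)] Let $0<k\varsigma<J<\infty$. For all large $n$ and all $|i|\le e^{\varsigma n^k}$, there is a pocket of cost at most $J$ with $\dd_R(\ba^n_i,\ba^\Pi)<\eta$. With no restriction on the cost, this holds for all large $n$ and all $i\in\Z^k$.
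\item[(C)] Let $\Pi\in\mathcal P$ and $k\varsigma>J(\Pi)$. For all large $n$ and all $i\in\Z^k$, there is a site $i'$ with $|i'-i|\le e^{\varsigma n^k}\log(2+|i|)$ and $\dd_R(\ba^n_{i'},\ba^\Pi)<\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
It is enough to consider rational parameters. For large $n$, the restrictions of the $\ba^n_i$ to $Q_R$ are independent when $i$ ranges over a coset of $(2R+2)\Z^k$.

(A) Among any $t$ sites, at least $t/(2R+2)^k$ lie in one coset. By Proposition \ref{P:Medium}(iii), a given sequence contains at least $t$ bad sites with probability at most $2^{N+1}e^{-c_1n^kt}$, where $c_1>0$. There are at most $(4k)^l$ sequences from $i_0$ with $\sum|i_r-i_{r-1}|_1=l$, and they have $N\le l$. So the probability that the bound fails at level $n$ is at most
\[
\sum_{i_0,\,l}2(8k)^le^{-c_1C_1l}(n+|i_0|)^{-c_1C_1}\le Cn^{-2}
\]
if $C_1$ is large. Apply the Borel--Cantelli lemma.

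(B) This follows from Proposition \ref{P:Medium}(i), a union bound and the Borel--Cantelli lemma.

(C) Choose $J'$ with $J(\Pi)<J'<k\varsigma$. By Proposition \ref{P:Medium}(ii) and independence, the assertion fails for $(n,i)$ with probability at most $\exp\{-C^{-1}e^{(k\varsigma-J')n^k}\log(2+|i|)\}$. This is summable over all $i$ and all large $n$.
\end{proof}

\begin{lemma}\label{L:Lambda}
The function $\Lambda(x,p;J)$ is continuous in $(x,p)$ for each $J\in(0,\infty]$. It is continuous and nondecreasing in $J\in(0,\infty]$, and it is at most $C(1+|p|^2)$.
\end{lemma}

\begin{proof}
By \eqref{Eq:Tensor} and \eqref{Eq:Hom}, $\bar\ba^\mu_{x,p}$ is locally Lipschitz in $(x,p)$, uniformly in $\mu$. The first claim follows from Lemma \ref{L:Cont}(ii).

Dilating a pocket by $\kappa$ multiplies its cost by $\kappa^k$ and turns $\lambda(\ba^\Pi)$ into $\lambda((\ba^\Pi)^{(1/\kappa)})$. Lemma \ref{L:Cont}(ii) therefore gives continuity at finite $J$. Continuity at $J=\infty$ holds because every pocket has finite cost.

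Finally, $\bar A$ is uniformly elliptic, $|\bar\alpha|+|\bar\beta|\le C(1+|p|)$ and $|\bar V|\le C(1+|p|^2)$, uniformly in $\mu$ and $x$. Testing the eigenvalue equation on $Q_R$ with the eigenfunction gives the bound.
\end{proof}

\section{The system with frozen slow variable}\label{S:Frozen}

Let $(\hat X,\hat Y)$ solve \eqref{Eq:Main} with the first argument of $c,\sigma,g$ frozen at $x$, and with $\hat Y_0=y$. Put
\[
\hat H^\eps_t(x,y,p)=\frac\eps t\log\E\,e^{p\cdot(\hat X_t-\hat X_0)/\eps}.
\]

\begin{proposition}\label{P:Frozen}
Fix $(x,p)$, and let $\gamma$ be as in Proposition \ref{P:AS}. Under \eqref{Eq:Regime}, for all $t>0$ and $M<\infty$,
\[
\sup_{|\delta y|\le M}|\hat H^\eps_t(x,y,p)-H_\theta(x,p)|\to0 .
\]
The nondegeneracy of $\sigma$ is not needed here.
\end{proposition}

\subsection{Rescaling}
The function $u(t,y)=\E e^{p\cdot(\hat X_t-\hat X_0)/\eps}$ solves
\[
\eps\,\partial_tu=\ell^2\m^{-1}\dv(A\nabla u)+\ell(g+\tau_1\sigma^Tp)\cdot\nabla u+\big(\ell\,p\cdot b+p\cdot c+\tfrac12|\sigma^Tp|^2\big)u .
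\]
Let $n=\lfloor\ell\rfloor$, $\ba^\eps=(\ba^n)^{(\ell/n)}$ and $P=P^{\ba^\eps}$. Condition \ref{C:Div}(ii) gives
\begin{equation}\label{Eq:FK}
\hat H^\eps_t(x,y,p)=s^{-1}\log P_s1(z),\qquad s=t/\eps,\quad z=y/n .
\end{equation}
We have to consider $|z|\le2M/\eps$. Since $\|\ba^\eps-\ba^n\|_\infty\le C/n$, we have $\dd_\infty(\ba^\eps,\ba^n)\to0$. So (A)--(C) hold with $\ba^\eps$ in place of $\ba^n$, and from now on good and bad sites refer to $\ba^\eps$.

By \eqref{Eq:Hinf}, the kernel $P^{\bar\ba}_s(z,\cdot)$ is $e^{sH_\infty}$ times a Gaussian density with mean $z+s\bar v$ and covariance $s\bar\Sigma$. Here $\bar v$ is a fixed vector and $\bar\Sigma$ is positive definite. Given $s_0$ and a bounded continuous function $u$, Lemma \ref{L:Cont}(i) lets us choose $(R,\eta)$ so that, at every good site $i$, the function $P_{s_0}[u(\cdot-i)]$ is as close as we wish to $P^{\bar\ba}_{s_0}[u(\cdot-i)]$ on $Q^i$.

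\subsection{Lower bound}
\emph{Step 1: the bound $H_\infty$.} Let $\eta>0$. Take $s_0$ large and $j_0\in\Z^k\setminus\{0\}$ with $|j_0-s_0\bar v|\le k+1$. Fix a nonzero continuous function $\psi$ with $0\le\psi\le1_Q$. On $Q^0$ we have
\[
P^{\bar\ba}_{s_0}[\psi(\cdot-j_0)]\ge C^{-1}s_0^{-k/2}e^{s_0H_\infty}\ge2e^{s_0(H_\infty-\eta)} .
\]
For a suitable notion of good site, it follows that $P_{s_0}1_{Q^{i+j_0}}\ge e^{s_0(H_\infty-\eta)}$ on $Q^i$ whenever $i$ is good. At every site, the left side is at least a constant depending on $s_0$, by \eqref{Eq:Gauss}.

Let $z\in Q^{i_0}$ and $N=\lfloor s/s_0\rfloor$. By (A), only $o(N)$ of the sites $i_0+rj_0$, $0\le r\le N$, are bad. Following these sites we obtain $\log P_s1(z)\ge s(H_\infty-\eta)-o(s)$.

\emph{Step 2: the bound $\Lambda$.} Let $\theta<\infty$, $\Lambda=\Lambda(k/\theta)$ and $0<\eta<1$. By Lemma \ref{L:Lambda} there are $\Pi\in\mathcal P$ and $R$ with $J(\Pi)<k/\theta$ and $\lambda(\ba^\Pi,Q_R)>\Lambda-\eta$. Choose $\varsigma$ with $J(\Pi)/k<\varsigma<1/\theta$. Then $e^{\varsigma n^k}=\eps^{-\varsigma\theta+o(1)}$, and $\varsigma\theta<1$. By (C) and Lemma \ref{L:Cont}(i), there is a cube $D=i'+Q_R$ at distance $o(s)$ from $z$ such that $\lambda_D:=\lambda(\ba^\eps,D)\ge\Lambda-2\eta$.

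Let $\varphi$ be the principal eigenfunction on $D$, with $\sup\varphi=1$. By \eqref{Eq:Gauss}, $e^{\lambda_D}=\sup P^D_1\varphi\le C\int\varphi$. The lower bound in \eqref{Eq:Gauss} now gives
\[
P_s1(z)\ge P_{\eta s}P^D_{(1-\eta)s}\varphi(z)=e^{(1-\eta)s\lambda_D}P_{\eta s}\varphi(z)\ge\exp\{(1-\eta)s\lambda_D-C\eta s-o(s)\}.
\]
As $\eta$ is arbitrary, the two steps prove the lower bound.

\subsection{Loop erasure}
The principal eigenvalue only controls paths that return to their starting point. The next lemma controls all paths. It uses that a self-avoiding path meets few bad sites.

\begin{lemma}\label{L:Loop}
Let $\lambda>H_\infty$ and $\eta>0$. There is $C$ such that the following holds for all small $\eps$. Let $D=i+Q_R$ and $D^+=i+Q_{R+2}$, with $i\in\Z^k$ and $R\in\mathbb N\cup\{\infty\}$. If $\lambda(\ba^\eps,D^+)\le\lambda-\eta$, then
\[
P^D_s1(z)\le Ce^{\lambda s}(n+|z|)^{Cn^{-k}}\qquad\text{for all }z\in D,\ s\ge0 .
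\]
\end{lemma}

\begin{proof}
\emph{Loops.} Let $u>0$ solve $\cL^{\ba^\eps}u=\lambda(\ba^\eps,D^+)u$ in $D^+$. If $Q^j$ meets $D$, the Harnack inequality gives $1_{Q^j}\le Cu/u(z)$ for $z\in Q^j$. Hence $P^D_s1_{Q^j}(z)\le Ce^{(\lambda-\eta)s}$. So for every $s_0\ge1$,
\begin{equation}\label{Eq:Loops}
\sum_{N\ge0}e^{-\lambda Ns_0}P^D_{Ns_0}1_{Q^j}(z)\le C_0,\qquad z\in Q^j,
\end{equation}
where $C_0$ does not depend on $s_0$ or on $D$.

\emph{Steps.} Put $\omega(j,j')=\sup_{z\in Q^j}e^{-\lambda s_0}P_{s_0}1_{Q^{j'}}(z)$. By \eqref{Eq:Gauss},
\[
\omega(j,j')\le G(j'-j),\qquad G(j):=Ce^{Cs_0-|j|^2/(Cs_0)} .
\]
Choose $C_2$ such that $\sum_{|j|>C_2s_0}G(j)e^{|j|_1}\le e^{-s_0}$ for all large $s_0$. Define
\[
\bar\omega(j)=\begin{cases}2e^{-(\lambda-H_\infty)s_0},&|j|\le C_2s_0,\\ G(j),&|j|>C_2s_0.\end{cases}
\]
Then $\sum_j\bar\omega(j)e^{|j|_1/s_0}\le Cs_0^ke^{-(\lambda-H_\infty)s_0}+e^{-s_0}$. Fix $s_0$ so large that this is at most $1/(2C_0)$. Then fix the notion of good site so that $P_{s_0}1\le2e^{s_0H_\infty}$ on $Q^j$ whenever $j$ is good. There is now a constant $M_0\ge1$ such that
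\begin{equation}\label{Eq:Steps}
\omega(j,j')\le\bar\omega(j'-j)\,M_0^{1\{j\text{ bad}\}}\qquad\text{for all }j,j' .
\end{equation}

\emph{Decomposition.} Write $P^D_{Ns_0}1(z)$ as an integral over chains $z=z_0,z_1,\dots,z_N$, and let $z\in Q^{i_0}$. After its last visit to $Q^{i_0}$, a chain either ends or steps to some $Q^{i_1}$. After its last visit to $Q^{i_1}$, it either ends or steps to some $Q^{i_2}$, and so on. The sites $i_0,i_1,\dots$ are distinct. Summing over the lengths of the loops with \eqref{Eq:Loops} gives
\[
\sum_{N\ge0}e^{-\lambda Ns_0}P^D_{Ns_0}1(z)\le C_0\sum_{N\ge0}\ \sum_{i_0,\dots,i_N\text{ distinct}}\ \prod_{r=1}^NC_0\,\omega(i_{r-1},i_r),
\]
with $i_0$ fixed. By (A), for large $n$ the factors $M_0$ from \eqref{Eq:Steps} contribute at most
\[
(n+|i_0|)^{Cn^{-k}}\prod_{r=1}^Ne^{|i_r-i_{r-1}|_1/s_0}.
\]
The right side is therefore at most $C_0(n+|i_0|)^{Cn^{-k}}\sum_N2^{-N}$. This proves the lemma when $s$ is a multiple of $s_0$. The general case follows from \eqref{Eq:Gauss}.
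\end{proof}

\subsection{Upper bound}
Let $\cW$ be the cube $\{|z|_\infty<\eps^{-1}\log(1/\eps)\}$. By \eqref{Eq:Exit}, for our values of $s$ and $z$,
\[
P_s1(z)-P^\cW_s1(z)\le C\exp\{Cs-s\log^2(1/\eps)/C\}.
\]
Iterating $P^\cW_{s_1}$, we see that $\limsup s^{-1}\log P_s1(z)\le\lambda$ as soon as, for some fixed $s_1$,
\begin{equation}\label{Eq:OneStep}
P_{s_1}1\le e^{\lambda s_1}\quad\text{on }\cW\text{ for all small }\eps .
\end{equation}
Fix $\eta>0$.

\emph{The case $\theta=\infty$.} Apply (A) with $N=0$. For any notion of good site, all sites in $2\cW$ are good when $\eps$ is small. Hence \eqref{Eq:OneStep} holds with $s_1=1$ and $\lambda=H_\infty+\eta$.

\emph{The case $0<\theta<\infty$.} Choose $J>k/\theta$ with $\Lambda(J)\le H_\theta+\eta$, and choose $\varsigma\in(1/\theta,J/k)$. For small $\eps$, the sites in $2\cW$ satisfy $|i|\le e^{\varsigma n^k}$. By (B) and Lemma \ref{L:Cont}(i), for each fixed $R$ and all small $\eps$,
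\[
\lambda(\ba^\eps,i+Q_{R+2})\le H_\theta+2\eta\qquad\text{for all sites }i\in2\cW .
\]
The factor $(n+|z|)^{Cn^{-k}}$ is bounded on $\cW$. Lemma \ref{L:Loop} therefore gives
\[
P^{i+Q_R}_{s_1}1(z)\le C_3e^{(H_\theta+3\eta)s_1},\qquad z\in Q^i\cap\cW,
\]
where $C_3$ depends neither on $R$ nor on $s_1$. Choose $s_1$ with $2C_3\le e^{\eta s_1}$. Then choose $R$ so large that the error in \eqref{Eq:Exit} is at most $C_3e^{(H_\theta+3\eta)s_1}$. This gives \eqref{Eq:OneStep} with $\lambda=H_\theta+4\eta$.

\emph{The case $\theta=0$.} Let $\eta'>0$. By the second part of (B), for small $\eps$ the field $\ba^\eps$ is within $\eta'$ of the field of some pocket on every unit cube $i+Q$. Gluing these pieces yields $\bb\in\M$ with $\dd_\infty(\ba^\eps,\bb)\le\eta'$. On each $Q_R$, the field $\bb$ coincides with the field of a single pocket. Hence $\lambda(\bb)=\lim_R\lambda(\bb,Q_R)\le\Lambda(\infty)$. If $\eta'$ is small, Lemma \ref{L:Cont}(ii) gives $\lambda(\ba^\eps)\le H_0+\eta$. Lemma \ref{L:Loop} with $D=\R^k$ now yields $P_s1(z)\le C\eps^{-C}e^{(H_0+2\eta)s}$.

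This completes the proof of Proposition \ref{P:Frozen}. \qed

\section{Compactness of level sets and proof of Theorem \ref{T:Main}}\label{S:LDP}

Fix $\gamma$ such that Proposition \ref{P:Frozen} applies to all rational pairs $(x,p)$. It suffices to prove the LDP along sequences. We write $X=X^\eps$, $Y=Y^\eps$ and $Z=\delta Y$.

\subsection{Exponential tightness}
For every $p$ there is $C_p$ such that, for all $x,y,t$ and $\ell\ge1$,
\begin{equation}\label{Eq:Apriori}
\E_{x,y}e^{p\cdot(X_t-x)/\eps}\le C_pe^{C_pt/\eps}.
\end{equation}
Indeed, $c$, $\sigma$ and $g$ are bounded. So the Cauchy--Schwarz inequality and Girsanov's theorem reduce \eqref{Eq:Apriori} to the case $c=\sigma=g=0$. In that case it follows from \eqref{Eq:FK} and \eqref{Eq:Gauss}. The same bound holds for $Z$, whose equation has the same form, since $\m f\cdot p=\dv(Ap)$.

By Jensen's inequality, \eqref{Eq:Apriori} for $-p$ gives the lower bound $C_{-p}^{-1}e^{-C_{-p}t/\eps}$ for the same expectation. Apply the strong Markov property when a coordinate of $\pm(X-x)$ first reaches $\rho/\sqrt m$. We obtain, for every $a>0$,
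\begin{equation}\label{Eq:Max}
\PP_{x,y}\Big(\sup_{r\le t}|X_r-x|>\rho\Big)\le C_ae^{(C_at-a\rho)/\eps},
\end{equation}
and the same for $Z$. Let $\operatorname{osc}_tX$ be the modulus of continuity of $X$ on $[0,T]$. It follows that, for every $\rho>0$,
\begin{equation}\label{Eq:Tight}
\lim_{t\to0}\limsup_{\eps\to0}\eps\log\PP(\operatorname{osc}_tX>\rho)=\lim_{M\to\infty}\limsup_{\eps\to0}\eps\log\PP(\|Z\|_\infty>M)=-\infty .
\end{equation}
In particular, $X$ is exponentially tight.

\subsection{Unfreezing the slow variable}
Put $H^\eps_t(x,y,p)=\frac\eps t\log\E_{x,y}e^{p\cdot(X_t-x)/\eps}$.

\begin{lemma}\label{L:Unfreeze}
For every $M$,
\[
\lim_{t\to0}\limsup_{\eps\to0}\sup_{|x|,|\delta y|,|p|\le M}|H^\eps_t(x,y,p)-H_\theta(x,p)|=0 .
\]
\end{lemma}

\begin{proof}
The function $H^\eps_t$ is convex in $p$ and vanishes at $p=0$. By \eqref{Eq:Apriori}, it is bounded and Lipschitz on bounded sets of $p$, uniformly in $x$, $y$ and $\eps\le t$.

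Let $|p|\le M$ and $|x-\bar x|\le\rho\le1$. Put
\[
\upsilon_r=\tau^T(\tau\tau^T)^{-1}(Y_r)\,[g(X_r,Y_r)-g(\bar x,Y_r)] .
\]
Let $\hat\PP$ be the measure under which $(\hat W,\hat B)=(W,B)+\eps^{-1/2}\int_0^\cdot\upsilon_r\,dr$ is a Wiener process. Define $\hat X$ by the first equation of \eqref{Eq:Main}, frozen at $\bar x$, driven by $Y$ and $\hat W$, and started from $x$. Under $\hat\PP$, the pair $(\hat X,Y)$ solves the system frozen at $\bar x$. The terms with $b$ cancel in $\hat X-X$. Hence
\[
\hat\E\,e^{p\cdot(\hat X_t-x)/\eps}=\E\,e^{[p\cdot(X_t-x)+\Xi]/\eps},\qquad\Xi=\int_0^tu_r\,dr+\sqrt\eps\int_0^tv_r\cdot d(W_r,B_r),
\]
where $|u_r|+|v_r|\le C\min\{1,|X_r-\bar x|\}$.

Fix $a'\in\R$. On the event $\{\sup_{r\le t}|X_r-x|\le\rho\}$, the exponential martingale bounds the expectation of $e^{a'\Xi/\eps}$ by $e^{C(|a'|+a'^2)\rho t/\eps}$. On the complement, the expectation is at most $1$ for small $t$ and $\eps$, by the Cauchy--Schwarz inequality and \eqref{Eq:Max}.

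For conjugate exponents $a,a'>1$, H\"older's inequality gives
\begin{align*}
\hat H^\eps_t(\bar x,y,p)&\le\tfrac1aH^\eps_t(x,y,ap)+\tfrac\eps{a't}\log\E\,e^{a'\Xi/\eps},\\
H^\eps_t(x,y,p/a)&\le\tfrac1a\hat H^\eps_t(\bar x,y,p)+\tfrac\eps{a't}\log\E\,e^{-a'\Xi/(a\eps)}.
\end{align*}
So for $1<a\le2$, for small $t$ and as $\eps\to0$,
\[
|H^\eps_t(x,y,p)-\hat H^\eps_t(\bar x,y,p)|\le C(a-1)+C_a\rho+o(1).
\]
Choose $a$ close to $1$ and then $\rho$ small. Apply Proposition \ref{P:Frozen} to a finite net of rational pairs $(\bar x,p)$. The lemma follows, since $H_\theta$ is continuous by Lemma \ref{L:Lambda}.
\end{proof}

In particular, $H_\theta$ is convex in $p$ and $H_\theta(x,0)=0$.

\subsection{The action functional}
We first check that $q(x)$ is positive definite. Suppose that $p\cdot q(x)p=0$ with $p\ne0$. Then $\tau^T\nabla\chi_p=-(\sigma^Tp,0)$. So $\nabla\chi_p$ is bounded and continuous, and $|\nabla\chi_p|\ge c_0>0$ everywhere. A Lipschitz function whose gradient is stationary and ergodic with mean zero is $o(|y|)$. Therefore $\chi_p(y)-\frac{c_0}2\sqrt{1+|y|^2}$ attains its maximum. At that point $|\nabla\chi_p|\le c_0/2$, a contradiction.

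Together with Lemma \ref{L:Lambda}, this gives
\[
C_M^{-1}|p|^2-C_M\le H_\infty(x,p)\le H_\theta(x,p)\le C(1+|p|^2)\qquad\text{for }|x|\le M .
\]
Hence $L_\theta$ is continuous and nonnegative. It satisfies $L_\theta(x,v)\ge C^{-1}|v|^2-C$, and $L_\theta(x,v)\le C_M(1+|v|^2)$ for $|x|\le M$. For continuous $\phi$ with $\phi_0=x_0$ we have
\begin{equation}\label{Eq:Dual}
S_\theta(\phi)=\sup_{p(\cdot)}\Big[\int_0^Tp_t\cdot d\phi_t-\int_0^TH_\theta(\phi_t,p_t)\,dt\Big],
\end{equation}
where $p(\cdot)$ ranges over the step functions on dyadic partitions of $[0,T]$. Indeed, if either side is finite, then $\dot\phi\in L^2$. The bracket is then continuous in $p(\cdot)\in L^2$, and it can be maximized pointwise.

By \eqref{Eq:Dual}, $S_\theta$ is lower semicontinuous. Its level sets are bounded in $H^1$, so they are compact. In view of exponential tightness, it remains to prove the upper and lower bounds for small balls \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}.

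\subsection{Upper bound}
Fix $\phi$ with $\phi_0=x_0$ and a step function $p(\cdot)$. Take a finer dyadic partition $t_i=it$, and let $p_i$ be the value of $p(\cdot)$ on $[t_i,t_{i+1})$. Let $G=\{\|X-\phi\|_\infty<\rho,\ \|Z\|_\infty\le M\}$. On $G$, summation by parts gives
\[
\sum_ip_i\cdot(X_{t_{i+1}}-X_{t_i})\ge\int_0^Tp\cdot d\phi-C\rho,
\]
where $C$ depends only on $p(\cdot)$. By Chebyshev's inequality and the Markov property,
\[
\eps\log\PP(G)\le-\int_0^Tp\cdot d\phi+C\rho+\sum_it\sup_{|x-\phi_{t_i}|\le\rho,\ |\delta y|\le M}H^\eps_t(x,y,p_i).
\]
Let $\eps\to0$, $t\to0$, $M\to\infty$ and $\rho\to0$, in this order. Lemma \ref{L:Unfreeze}, \eqref{Eq:Tight} and \eqref{Eq:Dual} yield
\[
\lim_{\rho\to0}\limsup_{\eps\to0}\eps\log\PP(\|X-\phi\|_\infty<\rho)\le-S_\theta(\phi).
\]

\subsection{Lower bound}
The functional $S_\theta$ is continuous in the $H^1$ norm on paths starting from $x_0$. So it suffices to treat piecewise linear paths $\phi$ with dyadic nodes. Take a finer dyadic partition $t_i=it$, and let $v_i$ be the slope of $\phi$ on $[t_i,t_{i+1}]$. Fix $\rho\in(0,1)$ and $\eta\in(0,1/3)$. Choose $R$, depending only on $\phi$, such that
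\[
p\cdot v_i-H_\theta(x,p)\le-1\qquad\text{for }|p|=R,\ |x|\le\|\phi\|_\infty+1 .
\]
Let $M\ge R+\|\phi\|_\infty+1$. Take $t$ and then $\eps$ so small that the supremum in Lemma \ref{L:Unfreeze} is at most $\eta$.

Call a state $(x,y)$ \emph{admissible} at time $t_i$ if $|x-\phi_{t_i}|\le\rho$ and $|\delta y|\le M$. For such a state, the smooth concave function $p\mapsto p\cdot v_i-H^\eps_t(x,y,p)$ vanishes at $0$ and is negative on $|p|=R$. It therefore has a maximizer $p_i(x,y)$ with $|p_i|<R$, which we choose measurably. For other states put $p_i=0$. With $p_i=p_i(X_{t_i},Y_{t_i})$ and $\Delta_i=X_{t_{i+1}}-X_{t_i}$, define
\[
\frac{d\QQ}{d\PP}=\prod_i\exp\Big\{\frac1\eps\big[p_i\cdot\Delta_i-tH^\eps_t(X_{t_i},Y_{t_i},p_i)\big]\Big\}.
\]
Under $\QQ$, from an admissible state, $\Delta_i$ has conditional mean $t\nabla_pH^\eps_t=tv_i$. Consequently
\begin{equation}\label{Eq:Cost}
\eps\Ent(\QQ|\PP)\le\sum_it\sup_{|x-\phi_{t_i}|\le\rho}L_\theta(x,v_i)+\eta T .
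\end{equation}
The right side is bounded independently of $M$ and $t$.

By \eqref{Eq:Apriori}, for every unit vector $e$ the conditional $\QQ$-expectation of $e^{e\cdot\Delta_i/\eps}$ is at most $e^{Ct/\eps}$ when $\eps\le t$. So the conditional second moment of $\Delta_i$ is at most $Ct^2$. Let $N_j$ be the sum of $\Delta_i-tv_i$ over those $i<j$ at which the state is admissible. This is a $\QQ$-martingale, and Doob's inequality gives
\[
\QQ\big(\max_j|N_j|>\rho\big)\le CTt/\rho^2 .
\]
By \eqref{Eq:Ent}, \eqref{Eq:Tight} and \eqref{Eq:Cost}, we can choose $M$ large and then $t$ small so that, for small $\eps$, each of the events
\[
\{\|Z\|_\infty>M\},\qquad\{\operatorname{osc}_tX>\rho\},\qquad\{\max_j|N_j|>\rho\}
\]
has $\QQ$-probability at most $\eta$. Outside these events, induction on $j$ shows that all states are admissible and that $X_{t_j}-\phi_{t_j}=N_j$. Hence $\QQ(\|X-\phi\|_\infty\le3\rho)\ge1-3\eta$ if $t$ is small. Apply \eqref{Eq:Ent} and \eqref{Eq:Cost} once more, and let $t\to0$ and $\eta\to0$. We get
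\[
\liminf_{\eps\to0}\eps\log\PP(\|X-\phi\|_\infty\le3\rho)\ge-\int_0^T\sup_{|x-\phi_r|\le\rho}L_\theta(x,\dot\phi_r)\,dr .
\]
The right side tends to $-S_\theta(\phi)$ as $\rho\to0$. This proves Theorem \ref{T:Main}. \qed

\section{Proofs of Theorems \ref{T:Flux} and \ref{T:Ergodic}}\label{S:Complements}

\subsection{Proof of Theorem \ref{T:Flux}}
\emph{Step 1: there is an ergodic $\mu$ of finite entropy with $\langle\m b\rangle_\mu\ne0$.} Suppose not. Let $F$ be a component of $\m b$, and let $F_0=(F)_Q$. This is a bounded function of finitely many sites, with $\mathrm E^\nu F_0=0$. Write its Hoeffding decomposition $F_0=\sum_{S\ne\emptyset}F_S$. The sum is finite, and each $F_S$ is a bounded function of $(\gamma_j)_{j\in S}$ whose integral in any one of these variables vanishes.

For one representative $S$ of each translation class, put $\hat F_S=\sum_jF_{S+j}\circ U_{-j}$. This is a function of $(\gamma_j)_{j\in S}$. Take a large block $\Box\supset S$, and let $\mu$ be the tiling by $(1+\eta\hat F_S)\nu_\Box$ with $\eta>0$ small. By the orthogonality of the decomposition,
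\[
\mathrm E^\mu F_0=\frac\eta{|\Box|}\sum_j\mathrm E^\nu\big[\hat F_S\,(F_0\circ U_{-j})\big]=\frac\eta{|\Box|}\mathrm E^\nu\hat F_S^2 .
\]
So all the $\hat F_S$ vanish. Then $F_0$ is a finite sum of terms $F_{S+j}-F_{S+j}\circ U_{-j}$. By telescoping,
\[
F_0=\sum_{l=1}^k(G_l\circ U_{e_l}-G_l),
\]
with $G_l$ bounded and depending on finitely many sites.

Consider the vector field whose $l$-th component on $Q^j$ interpolates linearly in $y_l$ between $G_l\circ U_j$ and $G_l\circ U_{j+e_l}$. Its divergence equals $(F)_{Q^j}$ on $Q^j$. The remainder $F-(F)_{Q^j}$ has mean zero on $Q^j$. Integrating in one coordinate after another, we write it as the divergence of a bounded field on $Q^j$ with zero normal component on the boundary. Thus a field $h$ of finite range satisfies Condition \ref{C:Div}(ii), contrary to the hypothesis.

\emph{Step 2.} Choose $\mu$ and a unit vector $e$ with $\bar b:=\langle\m\,e\cdot b\rangle_\mu/\langle\m\rangle_\mu>0$. Pass to a sequence along which $\ell^{k/2}/\log(1/\eps)\to\theta'<\infty$. The contribution of the singular drift to $e\cdot(X_{1/\ell}-x_0)$ is
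\[
\mathcal A=\ell\int_0^{1/\ell}e\cdot b(Y_r)\,dr .
\]
Suppose first that $g=0$. By a time change, $\mathcal A$ has the law of the slow increment over $[0,1]$ of an auxiliary system. That system has parameters $(\eps,\eps/\sqrt\ell)$, the same $f$ and $\tau$, no singular drift, no slow noise, and slow drift $e\cdot b$. It satisfies \eqref{Eq:Regime} with $\theta'$.

A small cube carrying $\mu$ is a pocket of cost at most $k/\theta'$. Its eigenvalue for the auxiliary system is at least $p\bar b-C$. Proposition \ref{P:Frozen} therefore gives $\E e^{p\mathcal A/\eps}\ge2e^{p\bar b/(2\eps)}$ for a fixed large $p$ and all small $\eps$. Since $\mathcal A$ is bounded, it follows that
\[
\PP(\mathcal A\ge\bar b/2)\ge e^{-C/\eps}.
\]
By Girsanov's theorem and the Cauchy--Schwarz inequality, the same bound holds for general $g$, with another constant.

The remaining terms of $X_{1/\ell}-x_0$ exceed $\bar b/4$ with probability at most $Ce^{-\ell/(C\eps)}$. Hence $\PP(|X_{1/\ell}-x_0|\ge\bar b/4)\ge e^{-C/\eps}$. As $t\downarrow0$, the closed sets $\{\phi:\sup_{r\le t}|\phi_r-\phi_0|\ge\bar b/4\}$ decrease to the empty set. An LDP with compact level sets would force their exponential rates to tend to infinity. This is a contradiction. \qed

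\subsection{Proof of Theorem \ref{T:Ergodic}}
(i) By (H3), we can choose integers $n_j\ge j$ such that the following holds with probability at least $1-2^{-j}$: for all $n\ge n_j$ and the first $j$ rational pairs $(x,p)$,
\[
\dd_{j^2}(\ba^n_{x,p},\bar\ba^\nu_{x,p})\le1/j .
\]
Put $\ell_0(\eps)=n_{\lceil1/\eps\rceil}$. By the Borel--Cantelli lemma, almost surely and for any notion of good site, all sites in $2\cW$ are good when $\eps$ is small. This is all that was used in Section \ref{S:Frozen} for $\theta=\infty$. Section \ref{S:LDP} then applies without change.

(ii) We consider $dX=c(Y)dt+\sqrt\eps\,dW$ and $dY=\frac{\sqrt\eps}\delta dB$, with $m=1$. Write $\ell(\eps)=\eps/\delta(\eps)$. We shall choose $\eps_1>\eps_1'>\eps_2>\eps_2'>\dots\to0$.

Given $\eps_j$, let $R_j=\ell(\eps_j)\eps_j^{-1/4}$. Let $N_j$ be a multiple of $N_{j-1}$ between $\ell(\eps_j)\eps_j^{-1/2}$ and twice this number, with $N_0=1$. Let $c_j$ be a smooth $N_j\Z^k$-periodic function with values in $[0,1]$ and $|\nabla c_j|\le2/R_j$. We take $c_j=1$ within distance $R_j$ of $N_j\Z^k$, and $c_j=0$ beyond distance $2R_j$.

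Let $\Gamma$ be the inverse limit of the tori $\R^k/N_j\Z^k$, with Haar measure $\nu$. Translations have dense orbits, so they act ergodically. For $\gamma=(\gamma_j)$ put
\[
c(y,\gamma)=1-\prod_j\big(1-c_j(y+\gamma_j)\big).
\]
Let $c^{(j)}$ be the same expression with only the first $j$ factors.

The parameters are chosen inductively. We take $\eps_j$ so small that $R_j\ge2^j$ and that, with probability at least $1-2^{-j-2}$, the function $c_j(\cdot+\gamma_j)$ vanishes at $0$ and on the balls $\{|y|\le j/\delta(\eps_i')\}$ for all $i<j$. This is possible because $R_j/N_j\to0$ and $N_j\to\infty$ as $\eps_j\to0$. Then we take $\eps_j'$ so small that $\ell(\eps_j')\ge jN_j$.

With these choices, $c$ is $C^1$ with bounded gradient, and the mean $\bar c_j$ of $c^{(j)}$ is at most $1/4$. Almost surely, for all large $j$, we have $c=c^{(j)}$ on $\{|y|\le j/\delta(\eps'_j)\}$.

Let $\eps=\eps_j$. The process $Z=\delta y_0+\sqrt\eps B$ starts within distance $C\sqrt\eps$ of a ball of radius $\eps^{3/4}$ on which $c(\cdot/\delta)=1$. It stays in this ball during $[T/8,T]$ with probability at least $e^{-C/\sqrt\eps}$. Hence
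\begin{equation}\label{Eq:Seq1}
\eps_j\log\PP(X_T-x_0\ge3T/4)\to0 .
\end{equation}

Now let $\eps=\eps_j'$. The process $Z$ leaves the ball of radius $j$ with probability at most $Ce^{-j^2/(C\eps)}$. Let $\psi$ be the periodic mean zero solution of $\frac12\Delta\psi=c^{(j)}-\bar c_j$. It satisfies $|\psi|\le CN_j^2$ and $|\nabla\psi|\le CN_j$. By It\^o's formula,
\[
\int_0^T(c^{(j)}(Y_t)-\bar c_j)\,dt=\frac\eps{\ell^2}[\psi(Y_T)-\psi(y_0)]-\frac{\sqrt\eps}\ell\int_0^T\nabla\psi(Y_t)\cdot dB_t .
\]
So, if $Z$ stays in the ball, $X_T-x_0$ is at most $T/4+o(1)$ plus a martingale with quadratic variation at most $2T\eps$. Hence
\begin{equation}\label{Eq:Seq2}
\limsup_j\eps_j'\log\PP(X_T-x_0>T/2)<0 .
\end{equation}

Suppose an LDP held. By \eqref{Eq:Seq1}, the rate function would have infimum $0$ on the closed set $\{\phi_T-x_0\ge3T/4\}$. By \eqref{Eq:Seq2}, it would have positive infimum on the larger open set $\{\phi_T-x_0>T/2\}$. This is impossible. \qed

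\appendix
\section{Proof of Lemma \ref{L:Cont}}\label{S:App}

(i) The principal eigenvalues on $Q_R$ are bounded, and the eigenfunctions, normalized in $L^2$, are bounded in $H^1_0(Q_R)$. By (H2), any limit point is a nonzero nonnegative eigenfunction of $\cL^\ba$. So the corresponding limit of the eigenvalues is $\lambda(\ba,Q_R)$.

Next let $u\in C_c^\infty$ and let $\lambda$ be large. The functions $(\lambda-\cL^{\ba_j})^{-1}u$ are bounded in $H^1(\R^k)$. By (H2), they converge weakly to $(\lambda-\cL^\ba)^{-1}u$. They are the Laplace transforms of the functions $P^{\ba_j}_su$, which are bounded by $Ce^{Cs}$ and locally equicontinuous in $s>0$ and $z$. Uniqueness of the Laplace transform gives $P^{\ba_j}_su\to P^\ba_su$ locally uniformly. The general case follows by approximation, using \eqref{Eq:Gauss}.

(ii) Suppose that $\dd_\infty(\ba_j,\bb_j)\to0$. Let $u_j>0$ solve $\cL^{\bb_j}u_j=\lambda(\bb_j)u_j$ in $\R^k$. We claim that
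\begin{equation}\label{Eq:Ratio}
\eta_j:=\sup_z\frac{|P^{\ba_j}_1u_j(z)-P^{\bb_j}_1u_j(z)|}{u_j(z)}\to0 .
\end{equation}
If not, translate by lattice vectors so that the ratio stays away from zero at points of $Q^0$, and normalize $u_j(0)=1$. The Harnack inequality gives $u_j(z)\le Ce^{C|z|}$, and $u_j\ge1/C$ on $Q^0$. Along a subsequence, $u_j$ converges locally uniformly, and $\ba_j$ and $\bb_j$ converge to the same limit. This contradicts part (i), and \eqref{Eq:Ratio} follows.

Thus $P^{\ba_j}_1u_j\le(e^{\lambda(\bb_j)}+\eta_j)u_j$. The principal eigenfunction $\varphi$ of $\cL^{\ba_j}$ on $Q_R$ is bounded by a multiple $C'u_j$ of $u_j$. Hence, for all $N$,
\[
e^{N\lambda(\ba_j,Q_R)}\varphi\le P^{\ba_j}_N\varphi\le C'(e^{\lambda(\bb_j)}+\eta_j)^Nu_j .
\]
Letting $N\to\infty$ and then $R\to\infty$ gives $e^{\lambda(\ba_j)}\le e^{\lambda(\bb_j)}+\eta_j$. By symmetry, and since $\lambda$ is bounded on $\M$, we conclude that $\lambda(\ba_j)-\lambda(\bb_j)\to0$. \qed

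\end{document}
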